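\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{introth}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newcommand\Sub{\mathrm{Sub}}
\newcommand\Stab{\mathrm{Stab}}
\newcommand\Sh{\mathrm{Sh}}
\newcommand\GL{\mathrm{GL}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\F{\mathbb{F}}
\newcommand\T{\mathcal{T}}
\newcommand\K{\mathcal{K}}
\newcommand\X{\mathcal{X}}
\newcommand\Y{\mathcal{Y}}
\newcommand\Pc{\mathcal{P}}
\newcommand\Bc{\mathcal{B}}

\title{The perfect kernel of higher rank generalized Baumslag-Solitar
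groups via reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this article, we give a short proof of Bontemps' theorems on the
subgroups of a non-amenable generalized Baumslag-Solitar group of rank $d$:
the computation of the perfect kernel, and its partition into countably many
invariant pieces with dense orbits. The proof takes place in the Bass-Serre
tree. It consists of a ping-pong lemma and a reflection argument which uses
the commutativity of the vertex groups. It also describes the pieces
explicitly and decides on which of them the action is highly topologically
transitive.
\end{abstract}

{\small
\noindent\textbf{Keywords:} generalized Baumslag-Solitar groups; Chabauty
topology; perfect kernel; ping-pong; high topological transitivity.

\smallskip
\noindent\textbf{MSC-classification:} 37B; 20E06; 20E08.}

\section{Introduction}

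Let $d\geq1$. A \textbf{generalized Baumslag-Solitar group} (GBS group) of
rank $d$ is the fundamental group $G$ of a finite graph of groups
$\mathscr H$ in which every vertex group and every edge group is a copy of
$\Z^d$. After collapsing edges, one may take $\mathscr H$ \textbf{reduced}:
the group of an edge which is not a loop is proper in both adjacent vertex
groups. If $\mathscr H$ has one vertex and all edge inclusions are onto,
then $G=\Z^d\rtimes\F_r$. We call this the \textbf{semidirect case}.

The subgroups of $G$ form a compact subspace $\Sub(G)$ of $\{0,1\}^G$, on
which $G$ acts by conjugation. Its largest closed subset without isolated
points is the \textbf{perfect kernel} $\K(G)$. For non-amenable
Baumslag-Solitar groups, Carderi, Gaboriau, Le Ma\^itre and Stalder
\cite{CGLMS} computed $\K(G)$ and split it, by means of an invariant called
the phenotype, into pieces with dense orbits. The action on these pieces is
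highly topologically transitive \cite{GLMS}. Bontemps extended all of this
to GBS groups of rank $1$ in \cite{Bon1}, and then obtained the following
three theorems in arbitrary rank in \cite{Bon2}. Our purpose is to prove
them in a simpler way.

The first one computes the perfect kernel (\textit{cf.}
Theorem~\ref{kernel}).

\begin{introth}\label{A}
Let $G$ be a non-amenable GBS group of rank $d$, and let $\T$ be the
Bass-Serre tree of a reduced graph of groups defining $G$. A subgroup $H$
belongs to $\K(G)$ if and only if $H\backslash\T$ is infinite.
\end{introth}

The second one is a consequence (\textit{cf.} Corollary~\ref{index}). It
involves the \textbf{modular homomorphism} $\Delta:G\to\GL_d(\Q)$, which
records how $G$ conjugates the finite index subgroups of a vertex group.

\begin{introth}\label{B}
Assume moreover that $|\det\circ\Delta|$ is not identically $1$, and that
every finite index subgroup of $\Delta(G)$ acts irreducibly on $\Q^d$. Then
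$\K(G)$ is the set of infinite index subgroups of $G$.
\end{introth}

The third one concerns the dynamics (\textit{cf.} Theorems~\ref{dyn1}
and~\ref{dyn2}).

\begin{introth}\label{C}
The perfect kernel of a non-amenable GBS group $G$ of rank $d$ is the
disjoint union of a countably infinite family of $G$-invariant sets, each of
which has a dense orbit.
\end{introth}

To our knowledge, the only earlier proof in rank $d\geq2$ is that of
\cite{Bon2}. It encodes subgroups by partial actions and labeled graphs,
proves realization and completion results for these, and connects labeled
graphs through a case analysis. That analysis is also needed to see that the
relation defining the pieces is transitive. We use none of these tools.

Instead, we say that two subgroups have the same \textbf{germ} if they have
the same intersection with the pointwise stabilizer of some finite set of
vertices. This is clearly an equivalence relation. Let $A$ and $B$ be
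finitely generated subgroups with the same germ and with infinite quotient
graphs. Outside the semidirect case, a reflection argument
(Lemma~\ref{reflection}) finds a remote vertex $m$ which has the same
stabilizer in $A$ and in $B$. For a suitable $g$ fixing $m$, ping-pong shows
that $L=\langle A,gBg^{-1}\rangle$ is close to $A$ and that $g^{-1}Lg$ is
close to $B$. Theorems~\ref{A} and~\ref{C} both follow from this
construction, and the semidirect case only requires another choice of $m$
and $g$.

It is left open in \cite{Bon2} whether the partition can be made explicit,
and whether the action on its pieces is highly topologically transitive. The
same proof answers both questions (\textit{cf.} Theorem~\ref{htt} and
Remark~\ref{compare}).

\begin{introth}\label{D}
In Theorem~\ref{C}, one can take as pieces the sets of subgroups in $\K(G)$
whose germs lie in a given $G$-orbit, after setting aside countably many
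conjugacy classes in the semidirect case. The action on such a piece is
highly topologically transitive if and only if this orbit is a single germ.
\end{introth}

The ping-pong lemma is a version for trees of the Klein-Maskit combination
theorem \cite[Chapter VII]{Mas}. Combining a subgroup with a remote
conjugate of another one is a known way to obtain transitivity in $\Sub(G)$
under acylindricity-type assumptions \cite{AG,HMO}, which fail for GBS
groups. What we add is the use of germs and of Lemma~\ref{reflection}. Our
reflections are a geometric counterpart of the paths of type $e,\overline e$
in \cite[Section 4]{Bon2}. Several easy steps follow \cite{Bon2} and are
proved again here: Lemma~\ref{closed}, the deduction of Theorem~\ref{B}, the
use of a prime in Proposition~\ref{infinite} and, in the semidirect case,
the approximation by subgroups of full rank and the removal of a countable
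set.

Section~\ref{prelim} collects standard facts, and Section~\ref{tools}
contains the two lemmas. The main construction is carried out in
Section~\ref{germs}. We deduce Theorems~\ref{A} and~\ref{B} in
Section~\ref{pk}, and Theorems~\ref{C} and~\ref{D} in
Section~\ref{partition}.

\tableofcontents

\section{Preliminaries and notations}\label{prelim}

\subsection{Trees}

We identify a subtree of a tree $\T$ with its set of vertices. The
\textbf{branches} at a vertex $m$ are the components of
$\T\smallsetminus\{m\}$, and a \textbf{half-tree} is a branch at some
vertex. The complement of a half-tree is a half-tree.

We fix a base vertex $o$. The \textbf{shadow} of a vertex $y\neq o$ is the
half-tree
\[\Sh(y)=\{z\mid y\in[o,z]\}.\]
If $z\in\Sh(y)$ and $z'\in\Sh(z)$, then $z'\in\Sh(y)$ and $z\in[y,z']$. A
subtree which contains $o$ but not $y$ misses $\Sh(y)$, and every path from
$\Sh(y)$ to that subtree goes through $y$.

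Groups act on trees without inversion. If $H$ acts on $\T$, we write $H_x$
for the stabilizer of a vertex or an edge $x$, and $H_F=\bigcap_{x\in F}H_x$
for a non-empty finite set $F$ of vertices. We use the following classical
facts (see \cite[Chapter I, \S\S5.4, 6.4, 6.5]{Ser} and
\cite[Section 7]{Bas}).
\begin{itemize}
\item If $H\backslash\T$ is finite and the vertex stabilizers are finitely
generated, then $H$ is finitely generated.
\item The product of two elliptic elements with no common fixed vertex is
hyperbolic.
\item If $H$ fixes no vertex and no end, then it contains hyperbolic
elements, and the union $\T_H$ of their axes is the unique minimal
$H$-invariant subtree.
\end{itemize}

\begin{remark}\label{miss}
Suppose that all vertices have degree at least $2$. Then every half-tree
contains balls of arbitrarily large radius. Hence $H\backslash\T$ is
infinite as soon as some $H$-orbit misses a half-tree, for instance when $H$
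preserves a proper subtree.
\end{remark}

\subsection{Space of subgroups}

Let $G$ be a countable group. A basis of neighborhoods of $H\in\Sub(G)$ is
formed by the sets $\{K\mid K\cap E=H\cap E\}$, for $E\subseteq G$ finite.
An increasing sequence of subgroups converges to its union, and a decreasing
one to its intersection. The perfect kernel contains every subset of
$\Sub(G)$ without isolated points, and it misses every countable open set
\cite[Section 6]{Kec}. We write $g\cdot H=gHg^{-1}$.

An action on a topological space is \textbf{topologically $n$-transitive}
if, for all non-empty open sets $U_1,V_1,\dots,U_n,V_n$, some element $g$
satisfies $U_i\cap g\cdot V_i\neq\emptyset$ for all $i$. It is
\textbf{highly topologically transitive} if this holds for every $n$. On a
non-empty Polish space, the case $n=1$ yields a dense orbit by Baire's
theorem.

\subsection{Admissible actions}

We call an action $G\curvearrowright\T$ \textbf{admissible} if $G$ is
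countable and non-amenable, the tree $\T$ is locally finite and has no
proper invariant subtree, and the vertex stabilizers are isomorphic to
$\Z^d$. We allow $G\backslash\T$ to be infinite.

If $G$ is a non-amenable GBS group defined by a reduced graph of groups
$\mathscr H$, its action on the Bass-Serre tree is admissible. Indeed, the
degree of a vertex above $v$ is the sum of the finite indices $[G_v:G_e]$
over the oriented edges $e$ of $\mathscr H$ ending at $v$. A loop
contributes two terms and any other edge contributes at least $2$. So all
degrees are at least $2$, and Remark~\ref{miss} rules out proper invariant
subtrees.

Let $G\curvearrowright\T$ be admissible. The stabilizer of a vertex, an end
or a line is solvable, being an extension of a cyclic or dihedral group by
an abelian normal subgroup. So $\T_M$ is defined for every non-amenable
$M\leq G$. In particular $\T=\T_G$ is a union of axes and is not a line:
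every vertex has degree at least $2$, and some vertex has degree at
least~$3$. The next lemma is well known (see \cite[Section 4.3]{LBMB}).

\begin{lemma}\label{push}
For all half-trees $U$ and $U'$, there is $g\in G$ such that
$gU'\subseteq U$.
\end{lemma}

\begin{proof}
Write $h^+$ and $h^-$ for the attracting and repelling ends of a hyperbolic
element $h$. As every edge lies on an axis, there are hyperbolic elements
$h,k$ such that $h^+$ is an end of $U$ and $k^+$ is not an end of $U'$. As
$G$ does not fix $h^-$, there is $g_0\in G$ with $g_0h^-\neq k^-$. For $n$
large and $g_1=k^ng_0$, the end $g_1h^-$ is not an end of $U'$. So $h^-$ is
not an end of $g_1^{-1}U'$, and $h^jg_1^{-1}U'\subseteq U$ for $j$ large.
\end{proof}

Let us set
\[\X=\{H\leq G\mid H\backslash\T\text{ is infinite}\}.\]
A subgroup of an element of $\X$ is again in $\X$.

\begin{lemma}\label{closed}
The set $\Sub(G)\smallsetminus\X$ is countable and open. In particular,
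$\K(G)\subseteq\X$.
\end{lemma}

\begin{proof}
Every $H\notin\X$ is finitely generated. This gives countability, and shows
that $\{K\mid H\leq K\}$ is a neighborhood of $H$. This neighborhood
misses $\X$.
\end{proof}

\begin{lemma}\label{thin}
Let $H\in\X$ be generated by a finite set $\Sigma$, and let $\Bc$ be a ball
centered at $o$ which contains $\Sigma o$. Then $H\Bc$ is a subtree, and it
contains no half-tree.
\end{lemma}

\begin{proof}
It is connected because $\sigma\Bc$ meets $\Bc$ for every $\sigma\in\Sigma$.
As $\Bc$ is finite and $H\in\X$, some orbit $Hz$ misses $H\Bc$. All the
vertices of $H\Bc$ are within bounded distance of $Hz$, so $H\Bc$ does not
contain arbitrarily large balls.
\end{proof}

\section{Ping-pong and reflections}\label{tools}

\subsection{General setting}

\begin{lemma}\label{pingpong}
Let a group act on a tree, and let $P_A\neq P_B$ be two branches at a vertex
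$m$. Let $A$ and $B$ be subgroups which preserve subtrees
$S_A\subseteq P_A$ and $S_B\subseteq P_B$, respectively, and assume that
$A_m=B_m$. Then $L=\langle A,B\rangle$ satisfies:
\begin{enumerate}
\item $lS_A\cap S_A=\emptyset$ for $l\in L\smallsetminus A$, and
$lS_B\cap S_B=\emptyset$ for $l\in L\smallsetminus B$;
\item $LS_A\subseteq P_A\cup P_B$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $C=A_m=B_m$ preserves $P_A$ and $P_B$. Let
$a\in A\smallsetminus C$ and $z\in P_B$. The geodesic from $z$ to $S_A$ goes
through $m$, so the geodesic from $az$ to $S_A$ goes through $am$. The
latter geodesic avoids $m$, because $m$ and $am$ are distinct and at the
same distance from $S_A$. Thus $aP_B\subseteq P_A$. Likewise
$bP_A\subseteq P_B$ for $b\in B\smallsetminus C$.

Write $l\in L\smallsetminus A$ as $a_0b_1a_1\cdots b_na_n$ with $a_i\in A$,
$b_i\in B$ and $n\geq1$ minimal. Then no factor lies in $C$, except possibly
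$a_0$ and $a_n$. Applying the factors in turn gives $lS_A\subseteq a_0P_B$.
The set $a_0P_B$ misses $a_0S_A=S_A$, and it is either equal to $P_B$ or
contained in $P_A$. The statement about $S_B$ is symmetric.
\end{proof}

\subsection{Generalized Baumslag-Solitar groups}

\begin{definition}
Let $G\curvearrowright\T$ be admissible. A vertex $w\neq o$ of degree at
least $3$ is a \textbf{mirror} if some $s\in G_w$ sends the branch at $w$
containing $o$ to another branch. We call $s$ a \textbf{reflection} at $w$,
although it is not an involution. It maps $\T\smallsetminus\Sh(w)$ into
$\Sh(w)$.
\end{definition}

\begin{lemma}\label{mirrors}
Let $G$ be a non-amenable GBS group, acting on the Bass-Serre tree of a
reduced graph of groups $\mathscr H$. Outside the semidirect case, every
shadow contains a mirror.
\end{lemma}

\begin{proof}
We first find a vertex $x$ of degree at least $3$ and a branch $P$ at $x$
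which is not $G_x$-invariant. If $\mathscr H$ has an edge which is not a
loop, both indices of this edge are at least $2$. A lift of it has an
endpoint of degree at least $3$, since otherwise $\T$ would be a line. If
all edges are loops, one of them has an index at least $2$, and this loop
contributes at least $3$ to the degree. In both cases we obtain $x$ and $P$.

Given $y\neq o$, Lemma~\ref{push} provides $g$ with
$g(\T\smallsetminus P)\subseteq\Sh(y)$. Then $gx\in\Sh(y)$ and $o\in gP$, so
$gx$ is a mirror.
\end{proof}

The following lemma is the key point. It says that fixing a well-chosen
segment in a given shadow forces an element to fix a given finite set.

\begin{lemma}\label{reflection}
Let $G\curvearrowright\T$ be an admissible action for which every shadow
contains a mirror. For every $y\neq o$ and every non-empty finite set $F$ of
vertices, there is a mirror $m\in\Sh(y)$ such that $G_y\cap G_m\leq G_F$.
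\end{lemma}

\begin{proof}
Given a vertex $z$, we claim that some $y'\in\Sh(y)$ satisfies
$G_y\cap G_{y'}\leq G_z$. If $z\in\Sh(y)$, take $y'=z$. Otherwise, let $s$
be a reflection at a mirror $w\in\Sh(y)$, and take $y'=sz\in\Sh(w)$. An
element $a\in G_y\cap G_{y'}$ fixes $w\in[y,y']$. As $G_w$ is abelian, $a$
commutes with $s$, so it fixes $s^{-1}y'=z$.

Now write $F=\{z_1,\dots,z_k\}$ and $y_0=y$. The claim gives successively
$y_j\in\Sh(y_{j-1})$ with $G_{y_{j-1}}\cap G_{y_j}\leq G_{z_j}$. Any mirror
$m\in\Sh(y_k)$ is suitable, since $[y,m]$ contains all the $y_j$.
\end{proof}

\section{\texorpdfstring{An equivalence relation on $\Sub(G)$}{An
equivalence relation on Sub(G)}}\label{germs}

In this section, $G\curvearrowright\T$ is an admissible action.

\begin{definition}
Two subgroups $H,K\leq G$ are equivalent if $H_F=K_F$ for some non-empty
finite set $F$ of vertices. The class $[H]$ of $H$ is its \textbf{germ}. For
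a germ $\gamma$, we set $\X_\gamma=\{H\in\X\mid[H]=\gamma\}$.
\end{definition}

The equality $H_F=K_F$ persists when $F$ grows, so this is an equivalence
relation. The group $G$ acts on germs by $g[H]=[gHg^{-1}]$, and we denote by
$\Stab(\gamma)$ the stabilizer of $\gamma$. For every vertex $x$, one has
$[H]=[H_x]$. This has three consequences.
\begin{itemize}
\item There are countably many germs. Each $\X_\gamma$ is non-empty, since
$H_x\in\X$ by Remark~\ref{miss}.
\item Elliptic elements fix every germ, since $G_x$ centralizes $H_x$.
\item The space $\X_\gamma$ is Polish. Indeed, it is obtained from the
compact space $\X$ by removing countably many closed sets of the form
$\{H\mid H_o=\Lambda\}$.
\end{itemize}

\begin{proposition}\label{main}
Let $\gamma$ be a germ. Assume that one of the following holds:
\begin{itemize}
\item[(a)] every shadow contains a mirror;
\item[(b)] all vertices have the same stabilizer, and $G$ fixes $\gamma$.
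\end{itemize}
Then the action of $\Stab(\gamma)$ on $\X_\gamma$ is highly topologically
transitive.
\end{proposition}

\begin{proof}
Let $U_1,V_1,\dots,U_n,V_n$ be non-empty open subsets of $\X_\gamma$. Every
$H\in\X_\gamma$ is an increasing union of finitely generated subgroups
containing $H_o$, and these lie in $\X_\gamma$. So we can pick finitely
generated subgroups $A_i\in U_i$ and $B_i\in V_i$. Choose a ball $\Bc$
centered at $o$, so large that the set $D=\{h\in G\mid ho\in\Bc\}$ has the
following properties:
\begin{itemize}
\item it contains finite generating sets of all the $A_i$ and $B_i$;
\item every $K\in\X_\gamma$ with $K\cap D=A_i\cap D$ lies in $U_i$, and
every $K\in\X_\gamma$ with $K\cap D=B_i\cap D$ lies in $V_i$.
\end{itemize}
Let $S_1,\dots,S_{2n}$ be the subtrees $A_i\Bc$ and $B_i\Bc$. By
Lemma~\ref{thin}, we can pick $y_1\notin S_1$ and then successively
$y_j\in\Sh(y_{j-1})\smallsetminus S_j$. The shadow of $y=y_{2n}$ misses all
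these subtrees.

We claim that there are a vertex $m\in\Sh(y)$ of degree at least $3$ and an
element $g\in\Stab(\gamma)$ such that, for every $i$,
\begin{equation}\label{position}
A_i\Bc\text{ and }gB_i\Bc\text{ lie in distinct branches at }m,
\quad\text{and}\quad (A_i)_m=(gB_ig^{-1})_m.
\end{equation}
Note that, for any $m\in\Sh(y)$, the subtrees $A_i\Bc$ and $B_i\Bc$ lie in
the branch at $m$ containing $o$.

\paragraph{Case (a).} Choose $F$ such that $(A_i)_F=(B_i)_F$ for all $i$.
Let $m$ be the mirror given by Lemma~\ref{reflection}, and let $g$ be a
reflection at $m$. Then $g$ fixes $\gamma$ and the first condition holds. An
element of $(A_i)_m$ fixes the geodesic from $m$ to $A_i\Bc$, hence it fixes
$y$, hence it lies in $G_F$. The same is true for $B_i$. Therefore
\[(A_i)_m=(A_i)_F\cap G_m=(B_i)_F\cap G_m=(B_i)_m=(gB_ig^{-1})_m,\]
the last equality because $g$ belongs to the abelian group $G_m$.

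\paragraph{Case (b).} By Lemma~\ref{push}, $\Sh(y)$ contains a vertex $m$ of
degree at least $3$, and some $g\in G$ maps $\T\smallsetminus\Sh(y)$ into a
branch at $m$ which does not contain $o$. This gives the first condition.
The second holds because $A_i$ and $gB_ig^{-1}$ both have germ $\gamma$, and
$G_F=G_m$ for all $F$.

\medskip
By \eqref{position}, Lemma~\ref{pingpong} applies to
$L_i=\langle A_i,gB_ig^{-1}\rangle$. By its second item, the orbit $L_io$
misses a third branch at $m$, so $L_i\in\X$ by Remark~\ref{miss}. Every
element of $D$ maps $o\in\Bc$ into $\Bc$, so the first item gives
\[L_i\cap D=A_i\cap D\qquad\text{and}\qquad g^{-1}L_ig\cap D=B_i\cap D.\]
As $G_o\subseteq D$, both $L_i$ and $g^{-1}L_ig$ have germ $\gamma$. Hence
$L_i\in U_i\cap g\cdot V_i$ for every $i$.
\end{proof}

\begin{corollary}\label{perfect}
Under the same assumptions, $\X_\gamma$ has a dense $\Stab(\gamma)$-orbit
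and no isolated point.
\end{corollary}

\begin{proof}
The dense orbit is given by Baire's theorem. Suppose that $H$ is isolated in
$\X_\gamma$. Then $\X_\gamma=\{H\}$, since otherwise the open sets
$U_1=V_1=V_2=\{H\}$ and $U_2=\X_\gamma\smallsetminus\{H\}$ would contradict
Proposition~\ref{main}. Thus $\Stab(\gamma)$ normalizes $H$, and $H=H_x$ for
every vertex $x$, which means that $H$ acts trivially on $\T$.

The group $\Stab(\gamma)$ contains a hyperbolic element $h$. This is clear
in Case (b). In Case (a), the fixed vertices of a reflection $s$ at a mirror
$w$ lie in $\Sh(w)$. By Lemma~\ref{push}, those of some conjugate $s'$ of
$s$ lie outside $\Sh(w)$, and we take $h=ss'$.

The subgroup $H\langle h\rangle$ preserves the axis of $h$, so it lies in
$\X$. It meets $G_o$ in $H$. It is therefore a second point of $\X_\gamma$,
a contradiction.
\end{proof}

\section{The perfect kernel}\label{pk}

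From now on, $G$ is a non-amenable GBS group of rank $d$, and $\T$ is the
Bass-Serre tree of a reduced graph of groups $\mathscr H$ defining $G$.

In the semidirect case, all vertices have the same stabilizer
$Z\cong\Z^d$, which is normal, and $G/Z$ is free. A germ $\gamma$ is then
the same thing as a subgroup $\Lambda=H\cap Z$ of $Z$, and $\Stab(\gamma)$
is the normalizer of $\Lambda$. This normalizer contains $Z$ and every
subgroup with germ $\gamma$.

\begin{theorem}\label{kernel}
One has $\K(G)=\X$.
\end{theorem}

\begin{proof}
By Lemma~\ref{closed}, it suffices to show that every $H\in\X$ lies in
$\K(G)$. Let $\gamma=[H]$. Outside the semidirect case, $\X_\gamma$ has no
isolated point by Lemma~\ref{mirrors} and Corollary~\ref{perfect}, and we
are done.

In the semidirect case, let $\Lambda=H\cap Z$, and suppose first that
$[Z:\Lambda]$ is finite. As $Z$ has finitely many subgroups of each finite
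index, $M=\Stab(\gamma)$ has finite index in $G$. By Remark~\ref{miss}, the
action $M\curvearrowright\T$ is admissible. It satisfies (b), and the set
$\X_\gamma$ is the same for $M$ as for $G$. So $H\in\K(G)$ by
Corollary~\ref{perfect}.

For general $\Lambda$, let $Z_k=k!\,Z$, a normal subgroup of $G$. The groups
$HZ_k$ have the same orbits in $\T$ as $H$, and they meet $Z$ in the finite
index subgroups $\Lambda+Z_k$. So they lie in $\K(G)$. They decrease to $H$,
because $\bigcap_k(\Lambda+Z_k)=\Lambda$ by residual finiteness of
$Z/\Lambda$. As $\K(G)$ is closed, it contains $H$.
\end{proof}

This proves Theorem~\ref{A}. For $g\in G$, the map $\Delta(g)$ is the
automorphism of $G_o\otimes\Q$ which extends the conjugation
$G_o\cap G_{g^{-1}o}\to G_{go}\cap G_o$ by $g$.

\begin{corollary}\label{index}
Under the assumptions of Theorem~\ref{B}, $\K(G)$ is the set of infinite
index subgroups of $G$.
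\end{corollary}

\begin{proof}
Finite index subgroups have finite quotient graphs. By Theorem~\ref{kernel},
it remains to prove the converse. Suppose that $H\backslash\T$ is finite.
Then $H\backslash G/G_o$ is finite and $\Delta$ is trivial on $G_o$, so
$\Delta(H)$ has finite index in $\Delta(G)$. The groups $H_x$ are pairwise
commensurable, so $\Delta(H)$ preserves $H_o\otimes\Q$. By irreducibility,
the $H_x$ either all have rank $d$ or are all trivial.

In the first case, each double coset $HgG_o$ is a union of
$[G_{go}:H_{go}]<\infty$ cosets of $H$, so $H$ has finite index.

In the second case, let $n(x)$ be the number of $H$-orbits in $Gx$, and let
\[q(x,y)=[G_x:G_x\cap G_y]\,/\,[G_y:G_x\cap G_y].\]
For an edge $e$ from $x$ to $y$, the number of $H$-orbits in $Ge$ equals
both $n(x)[G_x:G_e]$ and $n(y)[G_y:G_e]$. So $q(x,y)=n(y)/n(x)$ for adjacent
vertices, and then for all vertices since $q(x,z)=q(x,y)q(y,z)$. Hence
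$|\det\Delta(g)|=q(o,go)=1$ for all $g$, which is excluded.
\end{proof}

\section{A dynamical partition}\label{partition}

For a germ $\gamma$, let
\[\Pc_\gamma=G\cdot\X_\gamma=\{H\in\K(G)\mid[H]\in G\gamma\}.\]
These non-empty invariant sets form a partition of $\K(G)$, indexed by the
$G$-orbits of germs.

\begin{proposition}\label{infinite}
The set of $G$-orbits of germs is countably infinite.
\end{proposition}

\begin{proof}
We know that it is countable. Let $p$ be a prime which divides none of the
indices of the edge inclusions of $\mathscr H$. If a finite subtree $F'$ is
obtained from a subtree $F$ by adding an edge $e$ at $x\in F$, there are
embeddings
\[H_F/H_{F'}\hookrightarrow G_F/G_{F'}\hookrightarrow G_x/G_e\]
for every $H\leq G$. So these groups have order prime to $p$. If $H_o$ has
rank $d$, it follows that the $p$-adic valuation $\nu(H)$ of $[G_F:H_F]$ is
the same for all finite subtrees $F$. Hence $\nu(H)$ only depends on the
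orbit of $[H]$. Finally, $\nu(p^kG_o)=kd$ for every $k\geq0$.
\end{proof}

\subsection{Outside the semidirect case}

\begin{theorem}\label{dyn1}
Outside the semidirect case, every $\Pc_\gamma$ has a dense orbit.
\end{theorem}

\begin{proof}
By Lemma~\ref{mirrors} and Corollary~\ref{perfect}, some orbit
$\Stab(\gamma)\cdot H$ is dense in $\X_\gamma$. Then $G\cdot H$ is dense in
$G\cdot\X_\gamma$.
\end{proof}

With Proposition~\ref{infinite}, this proves Theorem~\ref{C} in this case,
where we set $\Y_\gamma=\X_\gamma$ for later use.

\subsection{The semidirect case}

Let $\gamma$ be a germ and $M=\Stab(\gamma)$. If $M$ is amenable, we set
$\Y_\gamma=\emptyset$. Otherwise, we set
\[\Y_\gamma=\{H\leq G\mid[H]=\gamma\text{ and }
H\backslash\T_M\text{ is infinite}\}\subseteq\X_\gamma.\]
Note that $g\cdot\Y_\gamma=\Y_{g\gamma}$ for every $g\in G$.

\begin{theorem}\label{dyn2}
The set $\X_\gamma\smallsetminus\Y_\gamma$ is countable and open in
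$\X_\gamma$. If $\Y_\gamma\neq\emptyset$, then $M$ acts highly topologically
transitively on $\Y_\gamma$, and $G\cdot\Y_\gamma$ has a dense $G$-orbit.
\end{theorem}

\begin{proof}
If $M$ is amenable, the free group $M/Z$ is cyclic. Then $M$ is polycyclic
and has countably many subgroups, so $\X_\gamma$ is countable.

Otherwise, the action $M\curvearrowright\T_M$ is admissible and satisfies
(b), and $\Y_\gamma$ is the set $\X_\gamma$ of this action. We conclude by
applying Lemma~\ref{closed}, Proposition~\ref{main} and
Corollary~\ref{perfect} to it.
\end{proof}

We take as pieces the non-empty sets $G\cdot\Y_\gamma$ and the countably
many remaining conjugacy classes of $\K(G)$. There are infinitely many
pieces by Proposition~\ref{infinite}. This completes the proof of
Theorem~\ref{C}.

\subsection{Topology of the pieces and high topological transitivity}

We now treat both cases together. The rank of $H_F$ does not depend on $F$,
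so it is the same for all $H\in\Pc_\gamma$. We call it the rank of $\gamma$.

\begin{proposition}\label{topology}
The map $H\mapsto H_o$ is locally constant on $\Pc_\gamma$. The set
$\Pc_\gamma$ is an $F_\sigma$. It is open in $\K(G)$ if $\gamma$ has rank
$d$, and it is closed if and only if it contains only finitely many
subgroups of $G_o$.
\end{proposition}

\begin{proof}
The set $\Pc_\gamma$ is the disjoint union of the non-empty compact sets
$\mathcal C_\Lambda=\{H\in\K(G)\mid H_o=\Lambda\}$, over the subgroups
$\Lambda\leq G_o$ which belong to $\Pc_\gamma$. Let $\Lambda'$ be the
largest subgroup of $G_o$ containing $\Lambda$ with finite index. The
condition $H\cap\Lambda'=\Lambda$ is open, since it can be tested on
generators of $\Lambda$ and on coset representatives. When $H_o$ has the
same rank as $\Lambda$, or when $\Lambda'=G_o$, it is equivalent to
$H_o=\Lambda$. So $\mathcal C_\Lambda$ is open in $\Pc_\gamma$, and it is
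open in $\K(G)$ if $\gamma$ has rank $d$. The last assertion follows by
compactness.
\end{proof}

The next statement completes the proof of Theorem~\ref{D}.

\begin{theorem}\label{htt}
Assume that $\Y_\gamma\neq\emptyset$. If $G$ fixes $\gamma$, its action on
$G\cdot\Y_\gamma$ is highly topologically transitive. Otherwise, this action
is not topologically $2$-transitive.
\end{theorem}

\begin{proof}
The first assertion is contained in Proposition~\ref{main} and
Theorem~\ref{dyn2}. If $g\gamma\neq\gamma$, then $\Y_\gamma$ and
$\Y_{g\gamma}$ are open in $G\cdot\Y_\gamma$ by Proposition~\ref{topology},
and no translate of $\Y_\gamma$ meets both of them.
\end{proof}

\begin{remark}\label{compare}
Outside the semidirect case, the sets $\Pc_\gamma$ are the pieces of
\cite{Bon2}. There, two subgroups of $G_o$ are equivalent when they label
the ends of a labeled path satisfying a transfer equation. Once the path is
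lifted to $\T$, this equation says that consecutive labels have the same
intersection with an edge stabilizer, so they have the same germ. Each piece
of \cite{Bon2} is thus contained in some $\Pc_\gamma$. It is invariant, and
it is open in $\Pc_\gamma$ by Proposition~\ref{topology}. By
Theorem~\ref{dyn1}, $\Pc_\gamma$ contains only one such piece. In the
semidirect case, both partitions sort subgroups by the conjugacy class of
$H\cap Z$, apart from a countable set.
\end{remark}

We end with an example showing that high topological transitivity can fail
outside the semidirect case, in contrast with rank $1$.

\begin{example}
Let
\[G=\langle x,y,t\mid xy=yx,\ tx^2t^{-1}=y^2,\ ty^2t^{-1}=x^2\rangle.\]
The edge group $N=\langle x^2,y^2\rangle$ is normal and
$G/N\cong(\Z/2\Z)^2*\Z$, so $G$ is a non-amenable GBS group of rank $2$.
Every edge of $\T$ has stabilizer $N$, so two subgroups have the same germ
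exactly when they have the same intersection with $N$. The element $t$ sends
the germ $\gamma$ of $\langle x^6,y^2\rangle$ to the distinct germ of
$\langle x^2,y^6\rangle$. Hence the open piece $\Pc_\gamma$ has a dense
orbit, but the action on it is not topologically $2$-transitive.
\end{example}

\end{document}
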